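\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{booktabs}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}[1]{\textit{#1}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Empirical Welfare Economics with Multiple Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers and Echenique characterize when one allocation is Pareto efficient for some concave utilities that are consistent with demand data. They leave open, outside the quasilinear case, when several allocations can be efficient for the same utilities. We show that this happens if and only if the agents can rank the allocations so that none is empirically dominated once the rankings are added to the data. With two goods the rankings can be eliminated, and a single revealed preference axiom is necessary and sufficient. With three goods the question is NP-complete, even for two agents and two observations. We determine its complexity under every combination of bounds on the numbers of agents, goods, allocations and observations, with and without a common aggregate endowment.
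\end{abstract}

\section{Introduction}

A planner has drawn up a list of allocations, and is told that every one of them is Pareto efficient. The list might describe alternative ways of dividing the same resources, or a policy that responds to different levels of supply. She does not know the agents' utilities, but she has a record of what each agent bought at past prices. She would like to know whether the claim can be true: are there monotone and convex preferences that explain the purchases and make the whole list efficient?

For a list of length one, the answer is the main theorem of \citet{CE}. An allocation can be efficient exactly when it is not \df{empirically dominated}, meaning that revealed preference, monotonicity and convexity do not identify a Pareto improvement. Those authors also show that longer lists cannot be tested one allocation at a time. They characterize joint efficiency when utility is quasilinear, and leave the general case open. Their obstacle is that each agent has an unknown marginal utility of income at each allocation. These unknowns multiply the unknown supporting prices, and only one per agent can be normalized away.

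Our first result extends their theorem to any finite list, with no added assumption on preferences. What ties the allocations together is ordinal: it is how each agent ranks the allocations on the list. A profile of rankings arises from rationalizing utilities that make the list efficient if and only if no allocation is empirically dominated when the rankings are treated as data. So the result says when the list can be efficient, and also which patterns of winners and losers are then possible.

This characterization asks for a search over rankings. One would prefer a condition that is violated by a single concrete object, such as a dominating allocation or a revealed preference cycle. Our remaining results determine when such a condition exists.

With two goods it does. The list can be efficient if and only if there is no \df{decreasing chain}. This is a sequence of substitutions of the second good for the first, at falling rates, that leads from one observed purchase to another and may pass from agent to agent at the allocations on the list. The condition can be checked in polynomial time, for any number of agents and allocations.

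With three goods the problem is NP-complete, even if there are only two agents and only two purchases were ever observed. None of these three numbers can be lowered unless P${}={}$NP. The problem is also NP-complete for lists of length two. In the opposite direction, we give polynomial tests for all the cases that these results do not cover. The same can be done when all the allocations divide one aggregate endowment. That restriction adds exactly one tractable case, the Edgeworth box with a fixed number of goods.

\paragraph{Related Literature.}
The closest work is \citet{CE}. We take from it the model, the question, and the notions of besting and empirical domination. Its authors remark that the general problem with several allocations has no linear test, and Theorem~\ref{thm:complexity} gives this remark a formal content. The underlying theory of individual demand is due to \citet{Afriat} and \citet{Varian}. \citet{QT} characterize when partial information about a single agent extends to a convex preference, and provide an efficient algorithm. In our problem the extensions for different agents have to be coordinated.

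A second strand of work, beginning with \citet{BM}, studies the testable content of equilibrium and efficiency. \citet{Bachmann} shows that efficiency alone has essentially none when no prices are observed. NP-completeness is known for tests of Walrasian equilibrium \citep{CDD} and of the collective household model \citep{TN}. In those tests individual consumption is unobserved. Here every individual bundle is known, and only the supporting prices are missing. \citet{Echenique} proves that testing separability is hard with a fixed number of goods, and \citet{BV} find a threshold between two and three goods for the problem of deleting observations to restore rationality. Our two-good theorem rests on the fact, due to \citet{Rose} and \citet{BaM}, that with two goods only revealed preference cycles of length two matter.

\section{The model}\label{sec:model}

\paragraph{Basic definitions and notational conventions.}
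For vectors, $x\geq y$ is the coordinatewise order, $x>y$ adds that $x\neq y$, and $x\gg y$ is strict inequality in every coordinate. The unit vectors are $e_j$, the vector of ones is $\one$, and $[n]=\{1,\dots,n\}$. The function $\sgn$ takes the values $-1$, $0$ and $1$.

A utility $u:\R^m_+\to\R$ is \df{increasing} if $x\geq y$ implies $u(x)\geq u(y)$ and $x\gg y$ implies $u(x)>u(y)$. It is \df{explicitly quasiconcave} if it is quasiconcave and $u(x)>u(y)$ implies $u(\lambda x+(1-\lambda)y)>u(y)$ for all $\lambda\in(0,1)$. Concave functions have this property.

We use directed graphs in which some arcs are marked as \df{strict}. A \df{strict cycle} is a closed walk that contains a strict arc.

\paragraph{Definitions from welfare economics.}
There are $n$ agents and $m$ goods. An \df{allocation} $x=(x_i)_{i\in[n]}$ gives each agent a bundle in $\R^m_+$. Given increasing utilities, $x$ is \df{Pareto efficient} if no allocation $y$ with $\sum_i y_i\leq\sum_i x_i$ has $u_i(y_i)\geq u_i(x_i)$ for all $i$ and $u_i(y_i)>u_i(x_i)$ for some $i$. By monotonicity, requiring $\sum_i y_i=\sum_i x_i$ gives the same notion.

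The planner's list consists of allocations $x^1,\dots,x^L$, which we call \df{candidates}. They have a \df{common endowment} if $\sum_i x_i^s$ does not depend on $s$.

\paragraph{Data and rationalizability.}
A \df{dataset} is a finite, possibly empty, family $(p^v,x^v)_{v\in V}$ of prices $p^v>0$ and bundles $x^v\in\R^m_+$. An increasing utility \df{rationalizes} it if $u(y)>u(x^v)$ implies $p^v\cdot y>p^v\cdot x^v$. Its \df{revealed preference graph} has an arc $v\to w$ when $p^v\cdot x^w\leq p^v\cdot x^v$, and the arc is strict when the inequality is. The dataset satisfies the \df{Generalized Axiom of Revealed Preference} (GARP) if this graph has no strict cycle. By Afriat's theorem, GARP is equivalent to rationalizability.

Agent $i$ has a dataset $D_i=(p_i^k,x_i^k)_{k\in O_i}$ of \df{observations}. We assume throughout that each $D_i$ is rationalizable. The index sets $O_1,\dots,O_n,[L]$ are disjoint, and $K=\sum_i|O_i|$ is the total number of observations. The \df{nodes} of agent $i$ are the elements of $V_i=O_i\cup[L]$, and each node $v$ carries a bundle $x_i^v$.

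The candidates are \df{jointly efficient} if there are increasing, concave utilities $u_i$ rationalizing the datasets $D_i$ for which every candidate is Pareto efficient.

\section{Results}\label{sec:results}

We give the general characterization first, then the case of two goods, and then the complexity of the test. The proofs are in Section~\ref{sec:proofs}.

\subsection{Multiple allocations}

A \df{ranking} is a complete and transitive relation on $[L]$. Utilities $(u_i)$ \df{induce} the profile of rankings $R=(R_i)$ if $s\mathrel{R_i}t$ holds exactly when $u_i(x_i^s)\geq u_i(x_i^t)$.

Given $R$, let $G_i$ be the graph on $V_i$ with two kinds of arcs.
\begin{itemize}
\item There is a \df{data arc} from $k\in O_i$ to $v\in V_i$ if $p_i^k\cdot x_i^v\leq p_i^k\cdot x_i^k$. It is strict if the inequality is strict.
\item There is a \df{ranking arc} from $s\in[L]$ to $t\in[L]$ if $s\mathrel{R_i}t$. It is strict if $t\mathrel{R_i}s$ fails.
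\end{itemize}
Write $v\succeq_i s$ if $G_i$ has a walk from $v$ to $s$, and $v\succ_i s$ if some such walk contains a strict arc. In particular $s\succeq_i s$.

A bundle $y$ \df{bests} $x_i^s$ if $y\geq z$ for some convex combination
\[
z=\sum_{v\,:\,v\succeq_i s}\theta^v x_i^v .
\]
It \df{strictly bests} $x_i^s$ if the combination can be chosen so that, in addition, $y\gg z$ or $\theta^v>0$ for some $v\succ_i s$. Candidate $x^s$ is \df{empirically dominated given $R$} if there is an allocation $y$ with $\sum_i y_i\leq\sum_i x_i^s$ such that $y_i$ bests $x_i^s$ for every $i$, strictly for some $i$.

\begin{theorem}\label{thm:main}
For any candidates $x^1,\dots,x^L$ and any profile of rankings $R$, the following are equivalent.
\begin{enumerate}
\item Some increasing, explicitly quasiconcave, rationalizing utilities induce $R$ and make every candidate Pareto efficient.
\item Some increasing, continuous, concave, rationalizing utilities induce $R$ and make every candidate Pareto efficient.
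\item No candidate is empirically dominated given $R$.
\end{enumerate}
In particular, the candidates are jointly efficient if and only if statement 3 holds for some $R$.
\end{theorem}

When $L=1$ there is only one profile of rankings and it carries no information, so we recover the main theorem of \citet{CE}.\footnote{They build monotonicity into the revealed preference relation. Here it enters through the inequalities $y\geq z$ and $y\gg z$.} For a given $R$, statement 3 can be checked by solving $L$ separate linear programs in $m$ variables.

\begin{example}\label{ex:CE}
This is the example of \citet{CE}, with two of its four observations removed. There are two agents and two goods. Agent 1 has no data. Agent 2 bought $(1,2)$ at prices $(2,1)$, and $(2,1)$ at prices $(1,2)$. The candidates are
\[
x^1=\big((1,0),(0,4)\big),\qquad x^2=\big((0,1),(4,0)\big).
\]
Each can be efficient on its own. Suppose that agent 1 ranks $x^2$ weakly above $x^1$. Then $\big((0,1),(1,3)\big)$ empirically dominates $x^1$, because agent 2 has revealed $(1,2)$ to be at least as good as $(0,4)$, and $(1,3)\gg\frac34(1,2)+\frac14(0,4)$. By symmetry, $x^2$ is dominated if agent 1 ranks $x^1$ weakly above $x^2$. So the pair is not jointly efficient, although the data do not say which allocation is at fault.
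\end{example}

\subsection{Two goods}

Let $m=2$, and scale the price vector of each observation $k$ to have the form $(r(k),1-r(k))$. A \df{step} is a triple $(i,v,w)$, with $v,w\in V_i$, such that
\[
x_i^w=x_i^v+(-a,b)\qquad\text{for some }a,b\geq0\text{ with }a+b>0.
\]
Its \df{rate} is $\sigma=b/(a+b)$. Thus agent $i$ gives up the first good for the second, and the exchange breaks even at prices $(\sigma,1-\sigma)$.

A \df{chain} is a sequence of steps $(i_j,v_{j-1},v_j)$, $j\in[J]$, in which $v_0$ and $v_J$ are observations and the other nodes are candidates. The agent may change from one step to the next. The chain is \df{decreasing} if its rates satisfy
\[
r(v_0)\geq\sigma_1\geq\dots\geq\sigma_J\geq r(v_J)\qquad\text{and}\qquad r(v_0)>r(v_J).
\]

\begin{theorem}\label{thm:two}
With two goods, the candidates are jointly efficient if and only if there is no decreasing chain.
\end{theorem}

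In Example~\ref{ex:CE}, agent 2 steps from $(1,2)$ to her bundle in $x^1$, agent 1 steps from $x^1$ to $x^2$, and agent 2 steps from her bundle in $x^2$ to $(2,1)$. The chain is decreasing, as $\frac23\geq\frac23\geq\frac12\geq\frac13\geq\frac13$. The next example shows that chains of every length are needed. So joint efficiency cannot be decided by looking at sublists of any fixed size.

\begin{example}\label{ex:long}
Fix $L\geq2$. There are two agents. For $j=0,\dots,L$, let $i_j$ be agent 1 if $j$ is even and agent 2 if $j$ is odd, and set
\[
x_{i_j}^{j}=(2j+1,2j),\qquad x_{i_j}^{j+1}=(2j,2j+1).
\]
Node $0$ is an observation of $i_0$ with $r(0)=\frac23$, node $L+1$ is an observation of $i_L$ with $r(L+1)=\frac13$, and nodes $1,\dots,L$ are candidates. The only steps are $(i_j,j,j+1)$, since all other pairs of an agent's bundles are ordered by $\gg$. Each step has rate $\frac12$. Hence the list is not jointly efficient, but every proper sublist is.
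\end{example}

\subsection{The complexity of the test}

We now regard joint efficiency as a decision problem. The input consists of the datasets and the candidates, with rational entries.

\begin{theorem}\label{thm:complexity}
Deciding joint efficiency is in NP. It can be done in polynomial time
\begin{enumerate}
\item[(a)] if $n=1$, or $L=1$, or $K\leq1$, or $m\leq2$;
\item[(b)] if $L$ and $n$ are bounded by constants;
\item[(c)] if $L$ and $m$ are bounded by constants.
\end{enumerate}
It is NP-complete
\begin{enumerate}
\item[(d)] if $n=2$, $m=3$ and $K=2$;
\item[(e)] if $L=2$ and $K=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:common}
Suppose that the candidates have a common endowment. Joint efficiency can be decided in polynomial time
\begin{enumerate}
\item[(a)] if $n=2$ and $m$ is bounded by a constant.
\end{enumerate}
It is NP-complete
\begin{enumerate}
\item[(b)] if $n=3$, $m=3$ and $K=2$;
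\item[(c)] if $L=2$ and $K=2$;
\item[(d)] if $n=2$ and $K=2$.
\end{enumerate}
\end{theorem}

The two theorems leave no case open. Place constant upper bounds on any subset of $n$, $m$, $L$ and $K$. If the bounds force one of the conditions in Theorem~\ref{thm:complexity}(a), the problem is polynomial. Otherwise they allow two agents, three goods, two candidates and two observations, and the answer is in the following table.

\begin{center}\small
\begin{tabular}{lll}
\toprule
 & Any endowments & Common endowment\\
\midrule
$L$ bounded; $n$ or $m$ bounded & polynomial & polynomial\\
$L$ bounded; $n$ and $m$ unbounded & NP-complete & NP-complete\\
$L$ unbounded; $n\leq2$ and $m$ bounded & NP-complete & polynomial\\
$L$ unbounded; all other cases & NP-complete & NP-complete\\
\bottomrule
\end{tabular}
\end{center}

\section{Remarks}\label{sec:remarks}

When a single allocation cannot be efficient, a dominating allocation is a short proof of that fact. A decreasing chain plays the same role with two goods. In the NP-complete cases, proofs of failure that can be verified in polynomial time do not always exist, unless NP${}={}$coNP. This is the sense in which the search over rankings in Theorem~\ref{thm:main} cannot be removed. Likewise, unless P${}={}$NP, no linear program that can be written down in polynomial time tests joint efficiency in those cases. These are statements about the worst case, and a particular list may be easy to test.

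The difficulty does not come from the boundary of the consumption set or from free goods. All the bundles and observed prices in our hard instances are strictly positive integer vectors. Nor does it come from large datasets. With one observation every list is jointly efficient, and with two the problem is already NP-complete.

Finally, a footnote in \citet{CE} outlines an alternative route to their theorem: find a price by separation in commodity space, and then verify GARP. They report that they could not complete the second part without returning to the theorem of the alternative. Our proof of Theorem~\ref{thm:main} follows that outline. We use a theorem of the alternative only in commodity space, to select a price that respects the strict comparisons, and we then verify GARP directly. The marginal utilities of income are chosen last, which is why their products with prices cause no trouble.

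\section{Proofs}\label{sec:proofs}

We use three elementary facts about datasets.
\begin{enumerate}
\item[(F1)] If an increasing $u$ rationalizes $(p,x)$, then $p\cdot y\leq p\cdot x$ implies $u(y)\leq u(x)$, and $p\cdot y<p\cdot x$ implies $u(y)<u(x)$. For the second claim, apply the first to $y+\varepsilon\one$.
\item[(F2)] Two nodes $v,w$ form no strict cycle if and only if
\[
\sgn\big(p^v\cdot(x^v-x^w)\big)\leq\sgn\big(p^w\cdot(x^v-x^w)\big).
\]
\item[(F3)] Suppose that a dataset is partitioned into ordered \df{blocks}, with $x^v\ll x^w$ whenever $v$ is in an earlier block than $w$. No arc leads to a later block, so GARP holds if and only if it holds within each block.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:price}
Candidate $x^s$ is not empirically dominated given $R$ if and only if there is $q^s>0$ such that, for all $i$ and all $v\in V_i$,
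\begin{equation}\label{eq:support}
v\succeq_i s\ \Rightarrow\ q^s\cdot(x_i^v-x_i^s)\geq0,
\qquad
v\succ_i s\ \Rightarrow\ q^s\cdot(x_i^v-x_i^s)>0 .
\end{equation}
\end{lemma}

\begin{proof}
At such prices, a bundle that bests $x_i^s$ costs at least as much as $x_i^s$, and one that strictly bests it costs more. Summing over agents rules out domination.

For the converse we use Motzkin's transposition theorem \citep[see][]{Schrijver}: if a finite system $q\cdot a_j\geq0$, $q\cdot b_k>0$ has no solution, then zero is a nonnegative combination of the $a_j$ and $b_k$ with positive weight on some $b_k$. Suppose that \eqref{eq:support}, together with $q^s\geq0$ and $q^s\cdot\one>0$, has no solution. Then there are weights $\theta_i^v\geq0$ and $\eta\geq0$ with
\[
\sum_i\sum_{v\,:\,v\succeq_i s}\theta_i^v(x_i^v-x_i^s)+\eta\one\leq0,
\]
where $\eta>0$, or $\theta_i^v>0$ for some $i$ and some $v\succ_i s$. Scale the weights so that $\sum_v\theta_i^v\leq1$ for all $i$. Then raise each $\theta_i^s$ until $\sum_v\theta_i^v=1$, which does not affect the inequality. The allocation $y_i=\sum_v\theta_i^vx_i^v+(\eta/n)\one$ empirically dominates $x^s$.
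\end{proof}

The next lemma is Afriat's theorem with some prescribed comparisons. Statements of this kind are known (see \citealp{Varian}, and \citealp{Quah}). We include a proof because zero prices and ties are allowed here.

\begin{lemma}\label{lem:afriat}
Let $(p^v,x^v)_{v\in V}$ be a nonempty dataset, and let $G$ be obtained from its revealed preference graph by adding arcs, strict or not. If $G$ has no strict cycle, then the dataset is rationalized by an increasing, continuous, concave $u$ such that $u(x^v)\geq u(x^w)$ for every arc $v\to w$ of $G$, with strict inequality for every strict arc.
\end{lemma}

\begin{proof}
Let $\rho(v)$ count the nodes from which $v$ can be reached, including $v$. Then $\rho(v)\leq\rho(w)$ for every arc $v\to w$. The inequality is strict for a strict arc, because $v$ cannot then be reached from $w$. Put $a_{vw}=p^v\cdot(x^w-x^v)$. It follows that $a_{vw}>0$ if $\rho(w)<\rho(v)$, and that $a_{vw}\geq0$ if $\rho(w)=\rho(v)$.

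Choose $\delta>0$ below every positive $a_{vw}$, and $M>1$ with $(M-1)\delta\geq|a_{vw}|$ for all $v,w$. Set $U^v=-M^{\rho(v)}$ and $\lambda^v=M^{\rho(v)}/\delta$. Then
\[
U^w\leq U^v+\lambda^va_{vw}\qquad\text{for all }v,w.
\]
Indeed, the right side is at least $0$ if $\rho(w)<\rho(v)$, at least $U^v$ if $\rho(w)=\rho(v)$, and at least $-M^{\rho(v)+1}$ if $\rho(w)>\rho(v)$. So
\[
u(x)=\min_v\{U^v+\lambda^vp^v\cdot(x-x^v)\}
\]
satisfies $u(x^v)=U^v$, and it has all the stated properties.
\end{proof}

Given prices $q^1,\dots,q^L>0$, the \df{augmented dataset} of agent $i$ consists of $D_i$ and the pairs $(q^s,x_i^s)$, $s\in[L]$. If increasing utilities rationalize all the augmented datasets, then every candidate is Pareto efficient. The reason is that, by (F1), a Pareto improvement on $x^s$ would cost more than $\sum_ix_i^s$ at prices $q^s$.

We can now prove the theorem. Clearly statement 2 implies statement 1.

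\medskip\noindent\textit{Statement 1 implies statement 3.}
By (F1), and because the utilities induce $R$, the relation $v\succeq_i s$ implies $u_i(x_i^v)\geq u_i(x_i^s)$, and $v\succ_i s$ implies $u_i(x_i^v)>u_i(x_i^s)$. Let $z$ be a convex combination as in the definition of besting. Quasiconcavity gives $u_i(z)\geq u_i(x_i^s)$.

Suppose that $\theta^v>0$ for some $v\succ_i s$. We claim that $u_i(z)>u_i(x_i^s)$. This is clear if $\theta^v=1$. Otherwise $z=\theta^vx_i^v+(1-\theta^v)z'$ with $u_i(z')\geq u_i(x_i^s)$. The claim follows from quasiconcavity if this last inequality is strict, and from explicit quasiconcavity if it is an equality.

As $u_i$ is increasing, a bundle that bests $x_i^s$ is therefore weakly preferred to it, and one that strictly bests it is strictly preferred. An empirically dominating allocation would be a Pareto improvement.

\medskip\noindent\textit{Statement 3 implies statement 2.}
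Take $q^1,\dots,q^L$ from Lemma~\ref{lem:price}, and fix an agent $i$. Add to $G_i$ a \df{price arc} from $s\in[L]$ to $v\in V_i$ whenever $q^s\cdot x_i^v\leq q^s\cdot x_i^s$, strict if the inequality is strict. The resulting graph $G_i^*$ is the revealed preference graph of the augmented dataset, together with the ranking arcs. We show that it has no strict cycle.

Call a walk in $G_i^*$ a \df{segment} if it goes from a candidate $s$ to a candidate $t$, possibly the same one, and visits only observations in between. We claim that then $s\mathrel{R_i}t$, and that $t\mathrel{R_i}s$ fails if the segment contains a strict arc.

If the first arc is a ranking arc, it is the whole segment and the claim is immediate. Otherwise the first arc is a price arc $s\to v$, and any others are data arcs. So $v\succeq_i t$, while \eqref{eq:support} rules out $v\succ_i s$. If $s\mathrel{R_i}t$ failed, there would be a strict ranking arc $t\to s$, giving $v\succ_i s$. Hence $s\mathrel{R_i}t$. Now suppose that $t\mathrel{R_i}s$ as well. Then $v\succeq_i s$, so the first arc is not strict, by \eqref{eq:support}. No later arc is strict either, since that would give $v\succ_i s$. This proves the claim.

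A strict cycle in $G_i^*$ must visit a candidate, because $D_i$ satisfies GARP. It therefore splits into segments, one of which contains a strict arc. By the claim, this contradicts the transitivity of $R_i$.

Apply Lemma~\ref{lem:afriat} to each $G_i^*$. The resulting utilities induce $R$, because they respect the ranking arcs. They rationalize the augmented datasets, so they make every candidate efficient. \qed

\medskip
The proof also gives the form of the test that we use below.

\begin{lemma}\label{lem:garp}
The candidates are jointly efficient if and only if there are $q^1,\dots,q^L>0$ for which every augmented dataset satisfies GARP.
\end{lemma}

\begin{proof}
If the candidates are jointly efficient, statement 3 holds for the induced rankings, and the argument above produces the prices. Conversely, apply Lemma~\ref{lem:afriat} to the augmented datasets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

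The following lemma is the version for GARP \citep{BaM} of the theorem of \citet{Rose}. We give a proof that covers zero prices.

\begin{lemma}\label{lem:rose}
With two goods, a dataset that violates GARP has a strict cycle of length two.
\end{lemma}

\begin{proof}
Scale prices so that $p^v\cdot\one=1$, and let $\phi(v)$ be the first coordinate of $x^v$ minus the second. Suppose that a shortest strict cycle has length at least three.

Let $a\to b\to c$ be consecutive on the cycle. If $\phi(b)=\phi(c)$, then $x^c=x^b-\mu\one$ with $\mu\geq0$. So there is an arc $a\to c$, and it is strict if either of the two arcs that it replaces is strict. This shortens the cycle. Hence consecutive nodes have different values of $\phi$.

Now let $c$ maximize $\phi$ on the cycle, and let $a\to b\to c\to d$ be consecutive, where $a=d$ is possible. As $\phi(b)$ and $\phi(d)$ are both below $\phi(c)$, there are $\kappa>0$ and $\mu\in\R$ with
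\[
x^d-x^c=\kappa(x^b-x^c)+\mu\one,
\qquad\text{that is,}\qquad
x^d-x^b=(1-\kappa)(x^c-x^b)+\mu\one .
\]
\begin{itemize}
\item If $\mu>0$, the first equation shows that there is a strict arc $c\to b$.
\item If $\mu=0$, it shows that there is an arc $c\to b$. By minimality, neither $b\to c$ nor $c\to b$ is strict. Then $c\to d$ is not strict, and the second equation gives an arc $b\to d$. So $c$ can be skipped.
\item If $\mu<0$ and $\kappa\leq1$, the second equation gives a strict arc $b\to d$.
\item If $\mu<0$ and $\kappa>1$, then $\frac1\kappa x^d+(1-\frac1\kappa)x^c\ll x^b$. So there is a strict arc from $a$ to $c$ or to $d$.
\end{itemize}
Each case yields a shorter strict cycle, a contradiction.
\end{proof}

Write the unknown prices as $q^s=(r(s),1-r(s))$. Two bundles that are equal, or ordered by $\gg$, never form a strict cycle. Any other two bundles of an agent are joined by a step $(i,v,w)$, for which
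\[
(r,1-r)\cdot(x_i^v-x_i^w)=(a+b)(r-\sigma).
\]
By (F2) and Lemmas~\ref{lem:garp} and~\ref{lem:rose}, the candidates are thus jointly efficient if and only if there are numbers $r(s)\in[0,1]$ such that
\begin{equation}\label{eq:step}
\sgn(r(v)-\sigma)\leq\sgn(r(w)-\sigma)\quad\text{for every step $(i,v,w)$, where $\sigma$ is its rate.}
\end{equation}

Suppose that \eqref{eq:step} holds and that there is a decreasing chain. By induction on $j$ we have $r(v_j)\geq\sigma_j$, with strict inequality if $r(v_0)>\sigma_j$. At $j=J$ the weak inequality gives $\sigma_J=r(v_J)<r(v_0)$. The strict inequality then gives $r(v_J)>\sigma_J$, a contradiction.

Conversely, suppose that there is no decreasing chain. Define a \df{path} as a sequence of steps $(i_j,v_{j-1},v_j)$, $j\in[J]$, such that $v_0$ is an observation, $v_1,\dots,v_{J-1}$ are candidates, and $r(v_0)\geq\sigma_1\geq\dots\geq\sigma_J$. Let $\varepsilon>0$ be smaller than every positive difference among the rates and the observed numbers $r(k)$. The \df{value} of a path is $\sigma_J$ if $r(v_0)=\sigma_J$, and $\sigma_J+\varepsilon$ otherwise. It is at most $r(v_0)$. For a candidate $s$, let $r(s)\in[0,1]$ be the largest value of a path that ends at $s$, or $0$ if there is none.

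Consider a step $(i,v,w)$ with rate $\sigma$. Condition \eqref{eq:step} is trivial if $r(v)<\sigma$ or $r(v)=\sigma=0$. So assume that $r(v)\geq\sigma$ and $r(v)>0$. If $v$ is an observation, the step is itself a path. If $v$ is a candidate, take a path to $v$ of value $r(v)$. Its last rate is at least $\sigma$, by the choice of $\varepsilon$, so the step can be appended to it. In both cases we obtain a path to $w$ with last rate $\sigma$ and with $r(v_0)\geq r(v)$.

If $w$ is a candidate, it follows that $r(w)\geq\sigma$, strictly if $r(v)>\sigma$. This is \eqref{eq:step}. If $w$ is an observation and \eqref{eq:step} fails, then $\sigma\geq r(w)$ and $r(v)>r(w)$, so the path is a decreasing chain. Hence \eqref{eq:step} holds for every step. \qed

\subsection{Proof of Theorem~\ref{thm:complexity}}

\paragraph{Membership in NP, and parts (a)--(c).}
A profile of rankings is a certificate of joint efficiency. To verify it, compute the relations $\succeq_i$ and $\succ_i$, and solve the $L$ systems in Lemma~\ref{lem:price}. They are homogeneous, so each ``$>0$'' among the scalar inequalities can be replaced by ``$\geq1$'', and they become linear programs. This proves membership in NP. There are at most $L^{Ln}$ profiles, which proves (b) and the case $L=1$ of (a).

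If $n=1$ or $m=1$, every allocation is efficient for all increasing utilities. If $K\leq1$, give every agent the utility $p\cdot x$, where $p$ is the observed price if there is one and $p=\one$ otherwise. Then every allocation is efficient. If $m=2$, use Theorem~\ref{thm:two}. Form the graph whose vertices are the steps, with an arc from a step that ends at a candidate to each step that starts there and has a weakly lower rate. For each pair of observations, the existence of a decreasing chain between them is a reachability question in this graph. This proves (a).

For (c) we use a standard fact about hyperplane arrangements \citep[see][]{EOS}.
\begin{enumerate}
\item[(F4)] Given $a_1,\dots,a_H\in\R^m$, the vector $(\sgn(q\cdot a_h))_{h\in[H]}$ takes at most $(2H+1)^m$ values as $q$ ranges over $\R^m$. For fixed $m$ and rational $a_h$, these values can be listed in polynomial time.
\end{enumerate}
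To list them, add one vector at a time and test each extension of a sign pattern by linear programming.

The arcs that leave candidate $s$ in the augmented datasets, their strictness, and the condition $q^s>0$ depend only on the signs of $q^s$ against the vectors $x_i^v-x_i^s$ and $e_1,\dots,e_m$. List the possible patterns for each $s$, and check GARP for each combination of $L$ patterns. By Lemma~\ref{lem:garp}, this proves (c).

\paragraph{Part (d).}
We reduce from 3SAT, the NP-complete problem of deciding whether a conjunction of clauses, each with three literals, is satisfiable \citep{GJ}. In the economy that we build, agent 1 enforces the consistency of truth values and agent 2 enforces the clauses.

\medskip\noindent\textit{A colored formula.}
Replace each variable $\xi$ by six variables $\xi_1,\dots,\xi_6$, subject to the \df{short clauses}
\[
\xi_a\vee\xi_{a+1}\qquad\text{and}\qquad\neg\xi_a\vee\neg\xi_{a+1},\qquad a=1,\dots,5.
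\]
These force the truth values to alternate, so that $\xi_a$ stands for $\xi$ when $a$ is odd and for $\neg\xi$ when $a$ is even. Give $\xi_a$ the \df{color} $a$ modulo $3$. Colors are written $1,2,3$ and added modulo $3$. Each original literal is now represented by a variable of each color. In each original clause, replace the $j$th literal by its representative of color $j$.

The new formula is satisfiable if and only if the old one is. In each of its clauses $c$, the variables have distinct colors, and the literals are all positive or all negative. Put $\epsilon_c=1$ or $\epsilon_c=-1$ accordingly. Clause $c$ has three \df{slots} $(c,j)$, one for each color. A slot holds the literal of that color if there is one, and is \df{blank} otherwise. Each short clause has one blank slot, and the other clauses have none.

\medskip\noindent\textit{The economy.}
Let $d_j=e_{j+1}-e_j\in\R^3$. Then $d_j\cdot\one=0$, $d_j\cdot d_j=2$, and $d_j\cdot d_k=-1$ for $j\neq k$. Label the variables of the new formula $3,\dots,B$. Agent 2 has no data. Agent 1 has two observations, with labels $1$ and $2$: she bought $3\cdot\one$ at prices $p^1=(1,2,3)$, and $6\cdot\one$ at prices $p^2=(3,2,1)$. These satisfy GARP. Note that
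\begin{equation}\label{eq:signs}
(p^1\cdot d_j)_{j=1,2,3}=(1,1,-2),\qquad (p^2\cdot d_j)_{j=1,2,3}=(-1,-1,2).
\end{equation}
If slot $(c,j)$ holds a literal, let $b(c,j)$ be the label of its variable. If it is blank, let $b(c,j)$ be the unique $b\in\{1,2\}$ with $\epsilon_c\,p^b\cdot d_j<0$. There is one candidate for each slot:
\begin{equation}\label{eq:slots}
x_1^{(c,j)}=3\,b(c,j)\,\one+\epsilon_cd_j,\qquad x_2^{(c,j)}=3Bc\,\one+\epsilon_ce_j ,
\end{equation}
where the clauses are numbered $c=1,2,\dots$. By (F3), agent 1's augmented dataset splits into one block for each label, and agent 2's into one block for each clause.

\medskip\noindent\textit{Joint efficiency implies satisfiability.}
Take prices as in Lemma~\ref{lem:garp}, and let $\tau(c,j)=\sgn(\epsilon_c\,q^{(c,j)}\cdot d_j)$. GARP has three consequences.
\begin{enumerate}
\item[(i)] A blank slot has $\tau=-1$. Indeed, the observation in its block has a strict arc to it, and $\tau\geq0$ would give an arc back.
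\item[(ii)] If two slots hold opposite literals and one has $\tau=1$, the other has $\tau=-1$. Indeed, for agent 1 the first has a strict arc to the second, and $\tau\geq0$ at the second would give an arc back.
\item[(iii)] A clause that has a slot with $\tau=-1$ also has a slot with $\tau=1$. Indeed, agent 2 has an arc $(c,j)\to(c,j+1)$ when $\tau(c,j)\leq0$, and it is strict when $\tau(c,j)=-1$.
\end{enumerate}
Call a literal \df{marked} if some slot that holds it has $\tau=1$. By (ii), opposite literals are not both marked. By (i) and (iii), each short clause contains a marked literal. The two short clauses on $\xi_a$ and $\xi_{a+1}$ must then contain marked literals of different variables. So every variable has exactly one marked literal. Declare the marked literals true. If a clause contains a false literal, its slot has $\tau=-1$ by (ii), and so the clause contains a true literal by (iii). Every clause is therefore satisfied.

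\medskip\noindent\textit{Satisfiability implies joint efficiency.}
Fix a satisfying assignment, and call a slot \df{true} if it holds a true literal. Set
\[
q^{(c,j)}=\begin{cases}2\cdot\one-\epsilon_ce_j&\text{if the slot is true,}\\ 2\cdot\one+\epsilon_cd_{j+1}&\text{otherwise.}\end{cases}
\]
These prices are strictly positive. They give $\tau=1$ at true slots and $\tau=-1$ at all others. We check GARP in each block. An arc between equal bundles is never strict, so it suffices to show that no cycle visits two different bundles.

In agent 2's block for clause $c$, a true slot has no arc to another slot. Any other slot $(c,j)$ has an arc to $(c,j+1)$ and none to $(c,j+2)$. Some slot is true, so there is no cycle.

In agent 1's block for a variable there are two bundles, one for each literal. A slot has an arc to the other bundle only if $\tau\geq0$. So all such arcs lead from the true literal to the false one.

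In agent 1's block for an observation, all slots are blank. They have $\tau=-1$, so none has an arc to the observation. By \eqref{eq:signs}, the slots of color $j$ in this block share a sign $\epsilon(j)$, and $\epsilon(1)=\epsilon(2)=-\epsilon(3)$. They therefore share a bundle and a price. At the price of color $j$, the cost of the bundle of color $k$ minus the cost of the observed bundle is $\epsilon(j)\epsilon(k)\,d_{j+1}\cdot d_k$. This is the $(j,k)$ entry of
\[
\begin{pmatrix}-1&2&1\\-1&-1&-2\\-2&1&-1\end{pmatrix}.
\]
The arcs between colors are thus $2\to3$, $2\to1$ and $3\to1$, and they form no cycle. By Lemma~\ref{lem:garp} the candidates are jointly efficient. This proves (d).

\paragraph{Part (e).}
We encode 3SAT in a pair of price vectors. The encoding is used again for Theorem~\ref{thm:common}(d). Given a formula, let there be one good for each literal $\ell$, that is, for each variable and for its negation. Let there be three more goods, called $0$, $\alpha$ and $\beta$. Fix $\Delta\in\{0,e_0\}$, and put
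\[
g^1=4\cdot\one-5e_\alpha,\qquad g^2=4\cdot\one-5e_\beta .
\]
Let $F$ consist of the following vectors, for all literals $\ell$, clauses $c$ and variables $\xi$:
\[
f_\ell=e_\ell-2e_0,\qquad f_c=-g^1-\sum_{\ell\in c}f_\ell,\qquad h_\xi=g^2-f_\xi-f_{\neg\xi}-3\Delta .
\]
All their entries lie in $[-8,8]$. The entries of $g^1+g^2$ are $3$ at $\alpha$ and $\beta$, and $8$ elsewhere. Hence $f_c+\Delta\ll g^2$ and $h_\xi\gg-g^1$. So, for every $q>0$,
\begin{equation}\label{eq:auto}
q\cdot g^2\leq0\ \Rightarrow\ q\cdot(f_c+\Delta)<0,
\qquad
q\cdot g^1\leq0\ \Rightarrow\ q\cdot h_\xi>0 .
\end{equation}
Any positive prices for good $0$ and the literals can be \df{completed} to a vector $q\gg0$ with $q\cdot g^1=0$: set $q_\beta=1$, and let $q_\alpha$ be four times the sum of the other prices. The same holds for $g^2$, with the roles of $\alpha$ and $\beta$ exchanged.

\begin{lemma}\label{lem:pair}
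If there are $q^1,q^2>0$ with
\begin{equation}\label{eq:pair}
q^1\cdot g^1\leq0,\qquad q^2\cdot g^2\leq0,\qquad \sgn(q^1\cdot f)\leq\sgn\big(q^2\cdot(f+\Delta)\big)\ \text{ for all }f\in F,
\end{equation}
then the formula is satisfiable. If the formula is satisfiable, then there are $q^1,q^2\gg0$ for which all the inequalities in \eqref{eq:pair} are equalities and $q^1\cdot f\neq0$ for all $f\in F$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:pair}, and call $\ell$ marked if $q^2\cdot(f_\ell+\Delta)>0$. For a clause $c$, \eqref{eq:auto} and \eqref{eq:pair} give $q^1\cdot f_c<0$. Thus $\sum_{\ell\in c}q^1\cdot f_\ell>-q^1\cdot g^1\geq0$. Some $\ell\in c$ has $q^1\cdot f_\ell>0$, and it is marked by \eqref{eq:pair}. For a variable $\xi$, \eqref{eq:auto} and \eqref{eq:pair} give $q^2\cdot(h_\xi+\Delta)>0$. Thus
\[
q^2\cdot(f_\xi+\Delta)+q^2\cdot(f_{\neg\xi}+\Delta)<q^2\cdot g^2\leq0,
\]
and $\xi$ and $\neg\xi$ are not both marked. So some assignment makes all marked literals true, and it satisfies the formula.

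Conversely, fix a satisfying assignment. Let $q^1_0=1$, and let $q^1_\ell$ be $5$ for true and $1$ for false literals. Let $q^2_0=3$, and let $q^2_\ell$ be $7-3\Delta_0$ for true and $4-3\Delta_0$ for false literals, where $\Delta_0\in\{0,1\}$ is the entry of $\Delta$ at good $0$. Complete these prices so that $q^1\cdot g^1=q^2\cdot g^2=0$. The pair $\big(q^1\cdot f_\ell,\ q^2\cdot(f_\ell+\Delta)\big)$ is $(3,1)$ for true literals and $(-1,-2)$ for false ones. Hence $q^1\cdot f_c\leq-1$ and $q^2\cdot(h_\xi+\Delta)=1$. By \eqref{eq:auto}, $q^2\cdot(f_c+\Delta)<0$ and $q^1\cdot h_\xi>0$.
\end{proof}

To prove (e), take $\Delta=0$. For each $f\in F$ create an agent with no data, who receives $10\cdot\one+f$ in $x^1$ and $10\cdot\one$ in $x^2$. By (F2), her augmented dataset satisfies GARP if and only if $\sgn(q^1\cdot f)\leq\sgn(q^2\cdot f)$.

Create one more agent, with two observations. For $s=1,2$, she bought $10s\cdot\one$ at prices $p^s\gg0$ with $p^s\cdot g^s=0$, and she receives $10s\cdot\one+g^s$ in $x^s$. Her augmented dataset splits into two blocks as in (F3). By (F2), it satisfies GARP if and only if $q^1\cdot g^1\leq0$ and $q^2\cdot g^2\leq0$.

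By Lemmas~\ref{lem:garp} and~\ref{lem:pair}, the two candidates are jointly efficient if and only if the formula is satisfiable. \qed

\subsection{Proof of Theorem~\ref{thm:common}}

\begin{lemma}\label{lem:box}
Let $n=2$, let the candidates have a common endowment, and suppose that $R$ and $q^1,\dots,q^L$ satisfy \eqref{eq:support}. Then $R_2$ is the reverse of $R_1$. Moreover, $q^s\cdot(x_1^t-x_1^s)$ is positive, zero or negative according as $R_1$ ranks $t$ above, level with, or below $s$.
\end{lemma}

\begin{proof}
We have $x_2^t-x_2^s=-(x_1^t-x_1^s)$. So, by \eqref{eq:support}, if one agent ranks $t$ strictly above $s$, the other cannot rank $t$ weakly above $s$. The rankings are therefore opposite. The second claim follows by applying \eqref{eq:support} to both agents.
\end{proof}

\paragraph{Part (a).}
By Lemma~\ref{lem:box}, we need only consider opposite rankings. Such a profile is described by the upper contour sets of $R_1$, which form a sequence
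\[
\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_J=[L].
\]
Let $s\in A_j\setminus A_{j-1}$. The candidates that agent 1 ranks weakly and strictly above $s$ form the sets $A_j$ and $A_{j-1}$. For agent 2 they form the complements of $A_{j-1}$ and $A_j$. No arc of $G_i$ leads from a candidate to an observation, so every walk to $s$ consists of data arcs followed by ranking arcs. It follows that the system \eqref{eq:support} for $s$ depends on the profile only through the pair $(A_{j-1},A_j)$.

Call a pair $A\subsetneq A'$ \df{admissible} if the corresponding system has a solution $q^s>0$ for every $s\in A'\setminus A$. This can be checked by linear programming. By Theorem~\ref{thm:main} and Lemma~\ref{lem:price}, the candidates are jointly efficient if and only if some sequence of admissible pairs leads from $\emptyset$ to $[L]$.

By Lemma~\ref{lem:box}, each nonempty set in such a sequence equals $\{t:q\cdot(x_1^t-x_1^s)\geq0\}$ for some $s\in[L]$ and $q\in\R^m$. By (F4) there are at most $L(2L+1)^m$ sets of this form, and they can be listed in polynomial time. It remains to search for a path from $\emptyset$ to $[L]$ in the graph of admissible pairs among these sets and $\emptyset$.

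\paragraph{Parts (b) and (c).}
In the economy \eqref{eq:slots}, the aggregate bundle of candidate $(c,j)$ is
\[
3\big(Bc+b(c,j)\big)\one+\epsilon_ce_{j+1}.
\]
The slots of a clause have distinct labels in $[B]$, so the integers $Bc+b(c,j)$ are all distinct. The aggregates are therefore totally ordered by $\gg$. Add a third agent, with no data, who receives what remains of a large common endowment. Her bundles are totally ordered by $\gg$, so by (F3) she satisfies GARP at any prices. By Lemma~\ref{lem:garp}, her presence does not affect joint efficiency. This proves (b).

In the economy of Theorem~\ref{thm:complexity}(e), write $\sum_ix_i^1-\sum_ix_i^2=a-b$ with $a,b\gg0$. Add two agents with no data. One receives $\one$ in $x^1$ and $\one+a$ in $x^2$. The other receives $\one+b$ in $x^1$ and $\one$ in $x^2$. The endowment is now common, and both new agents satisfy GARP at any prices. This proves (c).

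\paragraph{Part (d).}
Use the goods and vectors of Lemma~\ref{lem:pair}, with $\Delta=e_0$. Index the candidates by
\[
Y=\{0,\ -g^1,\ \Delta,\ \Delta+g^2\}\cup\{-f:f\in F\}.
\]
Candidate $y$ gives $10\cdot\one+y$ to agent 1 and $10\cdot\one-y$ to agent 2. Each agent has one observation.
\begin{itemize}
\item Agent 1 bought $10\cdot\one+\Delta$ at prices $p_1$. These are $2$ for good $0$ and $1$ for each literal, completed so that $p_1\cdot g^2=0$.
\item Agent 2 bought $10\cdot\one$ at prices $p_2$. These are $1$ for good $0$ and $3$ for each literal, completed so that $p_2\cdot g^1=0$.
\end{itemize}
By direct calculation and \eqref{eq:auto}, for all $\ell$, $c$ and $\xi$,
\begin{equation}\label{eq:obs}
p_1\cdot(f_\ell+\Delta)<0,\qquad p_1\cdot(f_c+\Delta)<0,\qquad p_2\cdot f_\ell>0,\qquad p_2\cdot h_\xi>0 .
\end{equation}

Suppose that the candidates are jointly efficient, and let $U(y)$ be agent 1's utility at candidate $y$. Apply Lemma~\ref{lem:price} to the induced rankings, and write $q^1$ and $q^2$ for the prices of candidates $0$ and $\Delta$. By Lemma~\ref{lem:box}, for all $y\in Y$,
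\[
\sgn(q^1\cdot y)=\sgn\big(U(y)-U(0)\big),\qquad \sgn\big(q^2\cdot(y-\Delta)\big)=\sgn\big(U(y)-U(\Delta)\big).
\]
Agent 1's observation gives $U(\Delta+g^2)\leq U(\Delta)$, so $q^2\cdot g^2\leq0$. Agent 2's observation shows that she ranks $0$ weakly above $-g^1$. The rankings are opposite, so $U(-g^1)\geq U(0)$ and $q^1\cdot g^1\leq0$. Finally, $U(0)\leq U(\Delta)$ by monotonicity, so for $f\in F$,
\[
\sgn(q^1\cdot f)=\sgn\big(U(0)-U(-f)\big)\leq\sgn\big(U(\Delta)-U(-f)\big)=\sgn\big(q^2\cdot(f+\Delta)\big).
\]
Thus \eqref{eq:pair} holds, and the formula is satisfiable.

Conversely, suppose that the formula is satisfiable, and take $q^1,q^2\gg0$ from the second part of Lemma~\ref{lem:pair}. Partition $Y$ into
\[
Y^1=\{0,-g^1\}\cup\{-f:q^1\cdot f>0\},\qquad Y^2=\{\Delta,\Delta+g^2\}\cup\{-f:q^1\cdot f<0\}.
\]
By \eqref{eq:auto}, every $-h_\xi$ is in $Y^1$ and every $-f_c$ is in $Y^2$. Since $g^1+g^2\gg0$, both $q^1\cdot g^2$ and $q^2\cdot g^1$ are positive. Together with the equalities in \eqref{eq:pair}, this gives
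\begin{equation}\label{eq:split}
\begin{aligned}
q^1\cdot y&\leq0\quad\text{and}\quad q^2\cdot y<q^2\cdot\Delta&&\text{for }y\in Y^1,\\
q^1\cdot y&>0\quad\text{and}\quad q^2\cdot y\geq q^2\cdot\Delta&&\text{for }y\in Y^2.
\end{aligned}
\end{equation}
Assign the price $q^1$ to all candidates in $Y^1$ and $q^2$ to all candidates in $Y^2$. We check GARP for each agent.

For agent 1, group the observation with $Y^2$. Its bundle is that of candidate $\Delta$. By \eqref{eq:split}, no arc leads from $Y^1$ to the other group, so each cycle stays within one group. Within $Y^1$ there is a single price, and hence no strict cycle. By \eqref{eq:obs}, the only arcs from the observation into $Y^2$ go to $\Delta$ and $\Delta+g^2$. These arcs are not strict, and they leave the cost at prices $q^2$ unchanged. So within the second group the cost at $q^2$ falls weakly along every arc, and strictly along every strict arc. There is no strict cycle.

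For agent 2, group the observation with $Y^1$. Its bundle is that of candidate $0$. Her bundles are $10\cdot\one-y$, so by \eqref{eq:split} no arc leads from $Y^2$ to the other group. Within $Y^2$ there is a single price. By \eqref{eq:obs}, the only arcs from the observation into $Y^1$ go to $0$ and $-g^1$. These arcs are not strict, and they leave the cost at prices $q^1$ unchanged. As before, there is no strict cycle.

By Lemma~\ref{lem:garp}, the candidates are jointly efficient. \qed

\end{document}
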